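\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\pzero}{\hat{0}}
\newcommand{\pone}{\hat{1}}
\DeclareMathOperator{\supp}{supp}

\title{Straightening laws, valuations and intervals in lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hibi conjectured that a finite lattice is Cohen-Macaulay if it carries an algebra with straightening laws which is a domain generated in degree one; such a lattice is called integral. We show that the statement is false for arbitrary positive gradings: every finite homotopy type then occurs as an interval. For the standard grading we construct an integral lattice with an interval which is not integral over any field. The conjecture itself, for the standard grading, is not settled here.
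\end{abstract}

\maketitle

\section{Introduction}

\subsection{Integral lattices} Algebras with straightening laws, ASL for short, were introduced in \cite{E} and \cite{DEP} to axiomatize the standard monomial theory of Grassmannians. An ASL on a finite poset $P$ is a positively graded algebra generated by $P$, with a basis indexed by the multichains of $P$ and with relations respecting the order. It is \emph{homogeneous} if all the generators have degree one, and $P$ is \emph{integral} if it carries a homogeneous ASL which is a domain.

Hibi \cite{H} proved that distributive lattices are integral, and he conjectured that every integral lattice is Cohen-Macaulay. By a theorem of Conca and Varbaro \cite[Corollary~3.9]{CV}, an ASL is Cohen-Macaulay if and only if its poset is. So the conjecture predicts that every homogeneous ASL domain on a lattice is a Cohen-Macaulay ring.

\subsection{Earlier results} The order complex of an integral poset is pure and strongly connected, by Kalkbrener and Sturmfels \cite{KS}. For posets which are not lattices the conjecture is false, see Terai \cite{T} and Hibi and Qureshi \cite{HQ}. Matsushita, Miyashita and Tani \cite{MMT} proved it for join-semidistributive and for meet-semidistributive lattices. In characteristic zero, a theorem of Ramkumar \cite{R} on squarefree initial ideals gives it whenever the associated projective variety has rational singularities.

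In this paper we answer two questions about the conjecture. Does it hold for ASL's in the generality of \cite{E}, that is, with generators of arbitrary positive degrees? And can it be approached by induction on intervals? Both answers are negative.

\subsection{Arbitrary gradings} The Cohen-Macaulay property of a lattice is a vanishing condition on the homology of its open intervals. Our first result is that, without homogeneity, there is no restriction at all on this homology. In Theorem~\ref{theorem_graded} we prove:

\smallskip
\emph{Every non-empty finite simplicial complex is homotopy equivalent to an open interval in a finite lattice which carries an ASL domain.}
\smallskip

In particular, over every field there is an ASL domain on a lattice which is not Cohen-Macaulay.

The underlying variety is a scroll with some linear subspaces glued together, in the spirit of Hartshorne's examples \cite{Ha}. To control its relations we attach a valuation to each facet of a simplicial complex and take the minimum. This description of standard monomials is due to Fang and Littelmann \cite{FL} for Grassmannians and to Chiriv\`\i, Fang and Littelmann \cite{CFL} for LS algebras. There the valuations are derived from the straightening relations; here we write down the valuations first and deduce the relations.

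\subsection{The homogeneous case} Intervals of Cohen-Macaulay lattices are Cohen-Macaulay. It is therefore natural to ask whether intervals of integral lattices are integral; we do not know a place where this question is recorded. By \cite{KS}, a positive answer would give Serre's condition $(S_2)$ for all integral lattices, and it would reduce the conjecture to a statement about the single interval $(\pzero,\pone)$. In Theorem~\ref{theorem_interval} we prove:

\smallskip
\emph{There is a lattice with $14$ elements which carries a homogeneous ASL domain over every field, and which has an interval of length three that is integral over no field.}
\smallskip

The domain is obtained from the Segre variety $\mathbb{P}^1\times\mathbb{P}^2$ by adjoining four rational functions. As a consequence, no homogeneous ASL domain on this lattice has irreducible strata, and none has all its relations bounded by joins (Corollary~\ref{corollary_strata}).

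Note that we \emph{do not} prove or disprove Hibi's conjecture as he stated it. The algebras of the first theorem are not homogeneous, and the lattice of the second one is Cohen-Macaulay.

\section{Algebras with Straightening Laws}\label{section_ASL}

In this section we recall the definitions and give two tools: a criterion for recognizing an ASL, and a formula for the Hilbert series of certain birational extensions. All posets are finite and $\K$ is a field.

\subsection{Standard monomials} Let $A=\bigoplus_{n\geq0}A_n$ be a commutative graded algebra with $A_0=\K$, generated by a poset $P$ of homogeneous elements of positive degree. A monomial $\alpha_1\cdots\alpha_n$ is \emph{standard} if $\alpha_1\leq\cdots\leq\alpha_n$.

\begin{definition}
The algebra $A$ is an \emph{ASL} on $P$ if
\begin{itemize}
\item[(A1)] the standard monomials form a basis of $A$,
\item[(A2)] for incomparable $\alpha,\beta\in P$, each standard monomial $\gamma_1\cdots\gamma_n$ in the expansion of $\alpha\beta$ satisfies $\gamma_1\leq\alpha$ and $\gamma_1\leq\beta$.
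\end{itemize}
\end{definition}

A lattice is \emph{Cohen-Macaulay} over $\K$ if the order complex of each open interval has no reduced homology with coefficients in $\K$ below its dimension.

The following lemma is well known, compare \cite{DEP}.

\begin{lemma}\label{lemma_straightening}
Suppose that, for all incomparable $\alpha,\beta\in P$, the product $\alpha\beta$ is a linear combination of monomials, not necessarily standard, each having a factor $\gamma\leq\alpha,\beta$. Then:
\begin{itemize}
\item[(a)] the standard monomials span $A$,
\item[(b)] if $\Omega\subseteq P$ is a lower set, the ideal $\Omega A$ is spanned by the standard monomials whose least factor is in $\Omega$,
\item[(c)] if the standard monomials are linearly independent, then $A$ is an ASL on $P$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that the given relations are homogeneous. Refine the order of $P$ to a total order, and order the finitely many monomials of each degree reverse lexicographically. Substituting a relation into a non-standard monomial replaces it by smaller monomials, and (a) follows. If a monomial has a factor in $\Omega$, so does each monomial produced by such a substitution. This gives (b). Finally (c) follows from (a), and from (b) applied to $\Omega=\{\gamma\,|\,\gamma\leq\alpha,\beta\}$.
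\end{proof}

\subsection{Adjoining a rational function} We write $H_R(z)$ for the Hilbert series of a graded algebra $R$. The next lemma is an elementary form of the construction of Kustin and Miller \cite{KM}, known as unprojection.

\begin{lemma}\label{lemma_adjoin}
Let $R$ be a finitely generated graded domain with $R_0=\K$, let $\varphi$ be a homogeneous element of degree one of its field of fractions, and let $I$ be a homogeneous ideal with $\varphi I\subseteq R$. Suppose that, for some $g\in I$, the element $\varphi g$ is a non-zero-divisor on $R/I$. Then
\[
R[\varphi]\simeq R[X]/(fX-\varphi f\,|\,f\in I)\qquad\text{and}\qquad H_{R[\varphi]}=H_R+\frac{z}{1-z}\,H_{R/I}.
\]
In particular, if $I$ is generated by one non-zero element of degree one, then $H_{R[\varphi]}=(1+z)H_R$.
\end{lemma}
\begin{proof}
Suppose that $r_n\varphi^n+\cdots+r_0=0$, with $n\geq1$ and $r_i\in R$. Multiplying by $g^n$ we get $r_n(\varphi g)^n\in gR\subseteq I$, hence $r_n\in I$. Subtracting $X^{n-1}(r_nX-\varphi r_n)$ from $r_nX^n+\cdots+r_0$ lowers its degree in $X$, so the presentation follows by induction. The same argument shows that, for $n\geq1$, the quotient of $R+\cdots+R\varphi^n$ by $R+\cdots+R\varphi^{n-1}$ is a copy of $R/I$ generated in degree $n$. Summing over $n$ gives the Hilbert series.
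\end{proof}

\section{Valuations and Straightening Relations}\label{section_valuations}

Here we show that a suitable family of valuations, indexed by the facets of a simplicial complex, produces an ASL domain on its face lattice.

\subsection{The minimum of the valuations} Let $R$ be a graded domain generated over $\K$ by a finite set $V$ of elements of degree one. Let $\Delta$ be a simplicial complex with vertex set $V$, and let $w:V\longrightarrow\Z$ be a function, extended additively to formal monomials in $V$. A \emph{$\Delta$--monomial} is a formal monomial whose support is a face of $\Delta$.

\begin{definition}\label{definition_adapted}
A family of valuations $\nu_\sigma:R\setminus\{0\}\longrightarrow\Z$, trivial on $\K$ and indexed by the facets $\sigma$ of $\Delta$, is \emph{adapted} to $(\Delta,w)$ if
\begin{itemize}
\item[(V1)] $\nu_\sigma(v)>w(v)$ for all $v\in V\setminus\sigma$,
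\item[(V2)] each non-trivial linear combination $\sum c_MM$ of monomials with support in $\sigma$ is non-zero in $R$, and its value under $\nu_\sigma$ is $\min\{w(M)\,|\,c_M\neq0\}$.
\end{itemize}
\end{definition}

\begin{proposition}\label{proposition_minimum}
Suppose that an adapted family exists and that, for each $n$, the dimension of $R_n$ is at most the number of $\Delta$--monomials of degree $n$. Then:
\begin{itemize}
\item[(a)] the $\Delta$--monomials form a basis of $R$,
\item[(b)] any other monomial $M$ is a linear combination of $\Delta$--monomials $M'$ with $w(M')>w(M)$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $\nu=\min_\sigma\nu_\sigma$. Let $f=\sum c_MM$ be a non-trivial combination of $\Delta$--monomials and let $\mu$ be the least weight $w(M)$ with $c_M\neq0$. Choose a facet $\sigma$ containing the support of a monomial of $f$ of weight $\mu$. The part of $f$ supported in $\sigma$ has value $\mu$ under $\nu_\sigma$ by (V2), and all the remaining terms have larger value by (V1). Hence $f\neq0$ and $\nu_\sigma(f)=\mu$. Every valuation of the family is at least $\mu$ on $f$, so $\nu(f)=\mu$.

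In particular the $\Delta$--monomials are linearly independent, and (a) follows from the bound on the dimensions. If $M$ is not a $\Delta$--monomial, then $\nu(M)>w(M)$ by (V1). Applying the formula for $\nu$ to the expansion of $M$ gives (b).
\end{proof}

\subsection{Passing to the face lattice} Let $L(\Delta)$ be the lattice of the faces of $\Delta$, including $\pzero=\varnothing$, with a greatest element $\pone$ adjoined. The use of the squarefree $\Delta$--monomials as generators goes back to Baclawski and Garsia \cite{BG}. We add a deformation parameter, which becomes the least element of the lattice.

\begin{proposition}\label{proposition_faceLattice}
If {\rm(a)} and {\rm(b)} of Proposition~\ref{proposition_minimum} hold, then $L(\Delta)$ carries an ASL domain over $\K$.
\end{proposition}
\begin{proof}
Put $N=2|V|$. For a face $F$ let $M_F=\prod_{v\in F}v$, and define in the domain $R[\tau^{\pm1}]$
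\[
y_F=\tau^{\,1-|F|-Nw(M_F)}\,M_F.
\]
So $y_\varnothing=\tau$. Let $y_{\pone}$ be a new indeterminate and let $A$ be the domain generated by $y_{\pone}$ and the $y_F$. Give $\tau$ and $y_{\pone}$ degree one, and give the elements of $V$ a common degree so large that all the $y_F$ have positive degree.

A $\Delta$--monomial $M$ factors uniquely as $M_{F_1}\cdots M_{F_e}$ with $\varnothing\neq F_1\subseteq\cdots\subseteq F_e$, and $e=e(M)$ is the largest exponent in $M$. The corresponding standard monomial is
\[
y_M=y_{F_1}\cdots y_{F_e}=\tau^{\,e(M)-|M|-Nw(M)}\,M,
\]
where $|M|$ is the number of factors of $M$. The standard monomials of $L(\Delta)$ are the $\tau^iy_My_{\pone}^j$ with $i,j\geq0$, and they are linearly independent by (a).

Let $F$ and $G$ be incomparable faces. If $F\cup G$ is a face, then $y_Fy_G=y_{F\cap G}\,y_{F\cup G}$. Otherwise write $M_FM_G=\sum c_MM$ as in (b). Each $M$ has $|F|+|G|\leq N$ factors, and
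\[
y_Fy_G=\sum c_M\,\tau^{\,2-e(M)+N(w(M)-w(M_FM_G))}\,y_M.
\]
All the exponents of $\tau$ are positive, so every term has the factor $y_\varnothing$. We conclude by Lemma~\ref{lemma_straightening}.
\end{proof}

\section{Intervals of Arbitrary Homotopy Type}\label{section_graded}

In this section we construct a domain with an adapted family of valuations whose complex has a prescribed link, up to homotopy.

\subsection{The domain and its complex} Fix a simplicial complex $\Gamma$ on the vertices $1,\ldots,m$, with $m\geq1$ and with facets $\Gamma_1,\ldots,\Gamma_r$, and put $F_j=\Gamma_j\cup\{0\}$. Suppose that $\K$ contains $r$ distinct elements $\lambda_1,\ldots,\lambda_r$. In the rational function field $\K(\xi,a_0,\ldots,a_m)$ let $g_j=1/(\xi-\lambda_j)$. For $1\leq j\leq r$ and $0\leq l\leq m$ define
\[
v_j(l,0)=a_l,\qquad v_j(l,1)=a_lg_j,\qquad
v_j(l,2)=\begin{cases}a_l\,g_j^2&\text{if }l\notin F_j,\\[0.3em] a_l\sum_{h:\,l\in F_h}g_h^2&\text{if }l\in F_j.\end{cases}
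\]
We call $l$ the \emph{index} and $i$ the \emph{level} of $v_j(l,i)$. There are only two kinds of coincidences among these elements: $v_j(l,0)$ is independent of $j$, and $v_j(l,2)$ is the same for all $j$ with $l\in F_j$.

Let $V$ be the set of these elements and let $R=\K[V]$, graded by $\deg a_l=1$ and $\deg\xi=0$. Let $\Delta$ be the complex on $V$ with facets
\[
\sigma(j,i,k)=\{v_j(l,i)\,|\,l\leq k\}\cup\{v_j(l,i+1)\,|\,l\geq k\},
\]
for $1\leq j\leq r$, $i\in\{0,1\}$ and $0\leq k\leq m$. For fixed $j$ these facets generate a subcomplex $\Delta_j$, made of two prisms with their staircase triangulations.

\begin{lemma}\label{lemma_count}
The dimension of $R_n$ is at most the number of $\Delta$--monomials of degree $n$.
\end{lemma}
\begin{proof}
The ring $R$ is graded by the exponents of $a_0,\ldots,a_m$. Fix a multidegree $u\in\N^{m+1}$ of total degree $n\geq1$, and put
\[
J=\{j\,|\,\supp u\subseteq F_j\},\qquad d=1+2nr-\max\{|J|-1,0\}.
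\]
We first show that there are $d$ $\Delta$--monomials of multidegree $u$. The factors of a $\Delta_j$--monomial can be arranged so that both the indices and the levels increase weakly, and its levels differ by at most one. So, for each $p=0,\ldots,2n$, there is exactly one $\Delta_j$--monomial of multidegree $u$ whose levels have sum $p$. For $j\neq h$ this monomial is also a $\Delta_h$--monomial if and only if either $p=0$, or $p=2n$ and $j,h\in J$. This gives the count.

Now let $a^uf(\xi)$ be any product of elements of $V$ of multidegree $u$. The function $f$ has poles of order at most $2n$ at the points $\lambda_j$ and no other pole on $\mathbb{P}^1$. Such functions form a space with basis $1$ and the $g_j^p$, for $1\leq j\leq r$ and $1\leq p\leq 2n$. Let $j\in J$ and $l\in\supp u$. The only element of $V$ of index $l$ with a double pole at $\lambda_j$ is $a_l\sum_{h:\,l\in F_h}g_h^2$. Hence the coefficient of $g_j^{2n}$ in $f$ is $1$ if all the factors are of this form, and $0$ otherwise. In both cases it is independent of $j\in J$. These conditions define a subspace of dimension $d$.
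\end{proof}

\subsection{The valuations} For $0\leq l\leq m$ and $i\in\{0,1\}$ put $c(l,i)=(i+1)(m+1)-l$, so that
\begin{equation}\label{equation_costs}
0<c(m,0)<\cdots<c(0,0)<c(m,1)<\cdots<c(0,1).
\end{equation}
Give $v_j(l,i)$ the weight $w(l,i)$, where
\[
w(l,0)=0,\qquad w(l,1)=-c(l,0),\qquad w(l,2)=-c(l,0)-c(l,1).
\]

\begin{lemma}\label{lemma_valuations}
There is a family of valuations on $R$ adapted to $(\Delta,w)$.
\end{lemma}
\begin{proof}
Fix $\sigma=\sigma(j,i,k)$, put $\gamma=c(k,i)$, and let
\[
\alpha_l=\max\{w(l,p)+p\gamma\,|\,p=0,1,2\}\geq0.
\]
When $p$ increases by one, $w(l,p)+p\gamma$ changes by $\gamma-c(l,p)$. So, by \eqref{equation_costs}, the maximum is attained only at $p=i$ if $l<k$, only at $p=i+1$ if $l>k$, and exactly at these two values if $l=k$. In other words
\begin{equation}\label{equation_estimate}
\alpha_l-p\gamma\geq w(l,p),\quad\text{with equality if and only if }v_j(l,p)\in\sigma.
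\end{equation}

Let $\nu_\sigma$ be the monomial valuation in the variables $\xi-\lambda_j,a_0,\ldots,a_m$ with values $\gamma,\alpha_0,\ldots,\alpha_m$. Since $\gamma>0$, we have $\nu_\sigma(g_j)=-\gamma$ and $\nu_\sigma(g_h)=0$ for $h\neq j$. Hence $v_j(l,p)$ equals $a_lg_j^p$ up to terms of larger value, and $\nu_\sigma(v_j(l,p))=\alpha_l-p\gamma$. So \eqref{equation_estimate} gives (V1) for the vertices of $\Delta_j$. Any other vertex $v$ has positive level and is the product of some $a_l$ and a polynomial in the $g_h$ with $h\neq j$. Thus $\nu_\sigma(v)\geq\alpha_l\geq0>w(v)$.

Finally, a monomial $M$ with support in $\sigma$ has value $w(M)$ and equals some $a^ug_j^p$ up to terms of larger value. As seen in the proof of Lemma~\ref{lemma_count}, the pair $(u,p)$ determines $M$. Since $\nu_\sigma$ is a monomial valuation, these leading terms cannot cancel, and (V2) follows.
\end{proof}

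\begin{theorem}\label{theorem_graded}
Let $\Gamma$ be a non-empty finite simplicial complex with $r$ facets and let $\K$ be a field with at least $r$ elements. There is a finite lattice which carries an ASL domain over $\K$ and has an open interval homotopy equivalent to $\Gamma$. The dimension of this interval is the number of vertices of $\Gamma$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lemma_count} and~\ref{lemma_valuations} and Propositions~\ref{proposition_minimum} and~\ref{proposition_faceLattice}, the lattice $L(\Delta)$ carries an ASL domain.

The vertex $v=v_j(0,2)$ is independent of $j$, and the facets containing it are the $\sigma(j,1,0)$. So its link is the union of the $m$--dimensional simplices
\[
\{v_j(0,1),\,v_j(1,2),\ldots,v_j(m,2)\},\qquad j=1,\ldots,r.
\]
The faces $\{v_j(l,2)\,|\,l\in\Gamma_j\}$ form a copy of $\Gamma$, and every other vertex of the link belongs to only one of these simplices. Hence the link deformation retracts onto $\Gamma$. The order complex of the open interval $(\{v\},\pone)$ is the barycentric subdivision of this link.
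\end{proof}

\section{An Integral Lattice with a Non-Integral Interval}\label{section_homogeneous}

From now on the generators have degree one. We define a lattice $M$ which is not integral, and then we make it the top interval of an integral lattice $L$.

\subsection{The two lattices} Let $Z$ be the zigzag poset
\[
x_1<x_2>x_3<x_4>x_5<x_6,
\]
so that $x_i$ and $x_j$ are incomparable exactly when $|i-j|\geq2$. Denoting the ordinal sum of posets by $\oplus$, put
\[
M=\{y\}\oplus Z\oplus\{\pone\},\qquad L=\{o\}\oplus\{a,b\}\oplus\{c\}\oplus\{s,t\}\oplus M,
\]
where $\{a,b\}$ and $\{s,t\}$ are antichains. Two distinct atoms of $M$ have at most one common upper bound in $Z$, so $M$ is a lattice. Then $L$ is a lattice with $14$ elements, and $M$ is its interval $[y,\pone]$.

\begin{proposition}\label{proposition_notIntegral}
No homogeneous ASL on $M$, over any field, is a domain.
\end{proposition}
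\begin{proof}
Suppose that $B$ is such a domain over $\K$. The meet of $x_1$ with each of $x_3,x_5,x_6$ is $y$, so by (A2) there are linear forms $\ell_i$ with
\[
x_1x_i=y\,\ell_i,\qquad i=3,5,6.
\]
Cancelling $y$ in the two expressions for $x_1x_3x_i$ we get $x_3\ell_i=x_i\ell_3$, for $i=5,6$. Hence $x_3\ell_i\in\Omega B$, where $\Omega=\{y,x_1,x_5,x_6\}$ is the lower set of the elements which are not above $x_3$. If $\ell_i'$ is the part of $\ell_i$ supported outside $\Omega$, then $x_3\ell_i'$ lies in $\Omega B$ and is a combination of standard monomials with least factor $x_3$. By Lemma~\ref{lemma_straightening}(b), $\ell_i'=0$.

So $\ell_i=\beta_ix_1+n_i$, with $\beta_i\in\K$ and $n_i$ a linear form in $y,x_5,x_6$, and
\[
x_1(x_5-\beta_5y)=y\,n_5,\qquad x_1(x_6-\beta_6y)=y\,n_6.
\]
It follows that $n_5(x_6-\beta_6y)=n_6(x_5-\beta_5y)$. The chain $y<x_5<x_6$ generates a polynomial ring, so $n_5=\kappa(x_5-\beta_5y)$ for some $\kappa\in\K$. The first equation now gives $x_1=\kappa y$, which contradicts (A1).
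\end{proof}

\subsection{The domain} Let $\K$ be any field and let $x_2,x_3,x_4,x_5,b$ be indeterminates of degree one. Define the following rational functions of degree one:
\[
s=\frac{x_2x_4}{x_3},\quad t=\frac{x_3x_5}{x_4},\quad a=\frac{x_2(x_5-b)}{x_4},\quad o=\frac{ab}{x_2+x_4},\quad x_6=\frac{x_5(x_5-b)}{x_4},\quad x_1=\frac{bx_2}{x_4}.
\]
They satisfy one relation for each of the twelve incomparable pairs of $L$:
\begin{align}
&x_2x_4=sx_3,\qquad x_3x_5=tx_4,\qquad x_2x_5=st,\label{relation_segre}\\
&st=ax_4+bx_2,\label{relation_st}\\
&ab=o(x_2+x_4),\label{relation_ab}\\
&x_2x_6=ax_5,\qquad x_3x_6=t(x_5-b),\qquad x_4x_6=x_5(x_5-b),\label{relation_x6}\\
&x_1x_3=tx_2-ax_3,\quad x_1x_4=bx_2,\quad x_1x_5=b(x_1+a),\quad x_1x_6=o(x_1+x_5+a).\label{relation_x1}
\end{align}
All but the last are immediate. For the last one note that $x_1+a=x_2x_5/x_4$, whence
\[
o(x_1+x_5+a)=\frac{ab}{x_2+x_4}\cdot\frac{x_5(x_2+x_4)}{x_4}=\frac{abx_5}{x_4}=x_1x_6.
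\]

\begin{proposition}\label{proposition_hilbert}
The domain $R=\K[o,a,b,s,t,x_1,\ldots,x_6]$ has Hilbert series
\[
H_R=\frac{(1+z)^2(1+4z)}{(1-z)^5}.
\]
\end{proposition}
\begin{proof}
The relations \eqref{relation_segre} are the $2\times2$ minors of the matrix
\[
\begin{pmatrix}x_2&x_3&t\\ s&x_4&x_5\end{pmatrix}.
\]
These minors define the Segre ring of $\mathbb{P}^1\times\mathbb{P}^2$, a Cohen-Macaulay domain with Hilbert series $(1+2z)/(1-z)^4$. It surjects onto $S=\K[x_2,x_3,x_4,x_5,s,t]$, and both have dimension four, so they are isomorphic. Let $R_0=S[b]$, a polynomial ring over $S$. We adjoin the remaining generators in four steps, each time by Lemma~\ref{lemma_adjoin}.

\smallskip
\noindent{\bf Step 1.} Let $R_1=R_0[a]$ and $I=(x_4)$. The ring
\[
S/(x_2,x_4)=\K[x_3,x_5,s,t]/(sx_3,\,x_3x_5,\,st)
\]
has dimension two, so $x_4,x_2$ is a regular sequence on $S$. Hence $ax_4=x_2(x_5-b)$ is a non-zero-divisor on $R_0/I$. Therefore $R_1$ is defined by the relations \eqref{relation_segre} and \eqref{relation_st}, and
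\[
H_{R_1}=\frac{(1+z)(1+2z)}{(1-z)^5}.
\]

\smallskip
\noindent{\bf Step 2.} Let $R_2=R_1[o]$ and $I=(x_2+x_4)$. Let $T$ be the polynomial ring in two variables $a,b$ over $S/(x_2+x_4)$ and put $\ell=a-b+x_5$. By Step~1 we have $R_1/I=T/(x_2\ell)$. Since $\ell$ is a non-zero-divisor on $T$, there is an exact sequence
\[
0\longrightarrow T/(x_2)\stackrel{\ell}{\longrightarrow}T/(x_2\ell)\longrightarrow T/(\ell)\longrightarrow0.
\]
Both $a$ and $b$ are non-zero-divisors on $T/(x_2)$. They are also non-zero-divisors on $T/(\ell)$, which is a polynomial ring in either of them. So $o(x_2+x_4)=ab$ is a non-zero-divisor on $R_1/I$. Therefore $R_2$ is defined by the relations \eqref{relation_segre}--\eqref{relation_ab}, and
\[
H_{R_2}=\frac{(1+z)^2(1+2z)}{(1-z)^5}.
\]

\smallskip
\noindent{\bf Step 3.} Let $R_3=R_2[x_6]$ and $I=(x_2,x_3,x_4)$. We have $x_6I\subseteq R_2$ by \eqref{relation_x6}, and by Step~2
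\[
R_2/I=\K[o,a,b,s,t,x_5]/(ab,\,st).
\]
This ring has Hilbert series $(1+z)^2/(1-z)^4$, and $x_4x_6=x_5(x_5-b)$ is a non-zero-divisor on it, being monic in $x_5$. Therefore $R_3$ is defined by the relations \eqref{relation_segre}--\eqref{relation_x6}, and
\[
H_{R_3}=\frac{(1+z)^2(1+3z)}{(1-z)^5}.
\]

\smallskip
\noindent{\bf Step 4.} We have $R=R_3[x_1]$. Let $I=(x_3,\,x_4,\,x_5-b,\,x_6-o)$, so that $x_1I\subseteq R_3$ by \eqref{relation_x1}. Substituting $x_3=x_4=0$, $x_5=b$ and $x_6=o$ in \eqref{relation_segre}--\eqref{relation_x6} we find
\[
R_3/I=\K[o,a,b,s,t,x_2]/(ab-ox_2,\ st-bx_2).
\]
The ring $D=\K[o,a,b,x_2]/(ab-ox_2)$ is a domain in which $bx_2\neq0$. So $R_3/I$ embeds in $D[s^{\pm1}]$ by $t\mapsto bx_2/s$, and it is a domain with Hilbert series $(1+z)^2/(1-z)^4$. In particular $x_1x_4=bx_2$ is a non-zero-divisor on it. A last application of Lemma~\ref{lemma_adjoin} gives the stated series.
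\end{proof}

\begin{theorem}\label{theorem_interval}
The lattice $L$ carries a homogeneous ASL domain over every field. Its interval $[y,\pone]$, of length three, carries none over any field.
\end{theorem}
\begin{proof}
Let $P=\{o\}\oplus\{a,b\}\oplus\{s,t\}\oplus Z$. In each of the relations \eqref{relation_segre}--\eqref{relation_x1}, every monomial on the right has a factor lying below both factors on the left. By Lemma~\ref{lemma_straightening}(a) the standard monomials of $P$ span $R$. The order complex of $Z$ is a path with six vertices, so the generating function of these monomials is
\[
\frac{1}{1-z}\cdot\Big(\frac{1+z}{1-z}\Big)^2\cdot\frac{1+4z}{(1-z)^2}.
\]
This equals $H_R$ by Proposition~\ref{proposition_hilbert}. Hence they are linearly independent, and $R$ is a homogeneous ASL on $P$.

The remaining elements $c,y,\pone$ are comparable with every element of $L$. So the polynomial ring $R[c,y,\pone]$ is a homogeneous ASL domain on $L$. The second claim is Proposition~\ref{proposition_notIntegral}.
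\end{proof}

\section{Consequences}\label{section_consequences}

We first record that homogeneity cannot be dropped from Hibi's conjecture.

\begin{corollary}\label{corollary_graded}
There is a finite lattice which carries an ASL domain over every field and is Cohen-Macaulay over no field. These domains are not Cohen-Macaulay.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{theorem_graded} to two isolated points. The resulting lattice does not depend on $\K$, and it has a disconnected open interval of dimension two. The last claim follows from \cite[Corollary~3.9]{CV}.
\end{proof}

In Hibi's rings \cite{H} on a distributive lattice, the relation for $\alpha\beta$ involves only elements below $\alpha\vee\beta$. We call a homogeneous ASL on a lattice \emph{bounded by joins} if it has this property. In the algebra of Theorem~\ref{theorem_interval} the relations \eqref{relation_st} and \eqref{relation_ab} violate it. The following elementary observation shows that such relations cannot be avoided.

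\begin{lemma}\label{lemma_bounded}
If a lattice carries a homogeneous ASL domain $A$ bounded by joins, then so does each of its intervals, over some extension field.
\end{lemma}
\begin{proof}
For an interval $[\pzero,\eta]$ take the subalgebra it generates. By induction it remains to treat $[\rho,\pone]$ for an atom $\rho$. The quotient $\theta=\pzero/\rho$ is transcendental over $\K$ by (A1). Let $B$ be the $\K(\theta)$--algebra generated by $A$ in its field of fractions.

If $x\not\geq\rho$, then $\rho x=\pzero\,\ell_x$ with $\ell_x$ in the $\K$--span of $[\pzero,\rho\vee x]$; that is, $x=\theta\ell_x$. Fix $\eta\geq\rho$. These equations, for $x\leq\eta$ and $x\not\geq\rho$, form a linear system whose matrix is the identity modulo $\theta$. Hence every $x\leq\eta$ lies in the $\K(\theta)$--span of $[\rho,\eta]$. So $B$ is generated by $[\rho,\pone]$. Moreover, for incomparable $\alpha,\beta\geq\rho$, the product $\alpha\beta$ is a combination of products $\gamma\delta$ with $\gamma\in[\rho,\alpha\wedge\beta]$ and $\delta\in[\rho,\alpha\vee\beta]$.

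Suppose that $\sum f_U(\theta)\,U=0$ is a non-trivial relation among standard monomials $U$ of $[\rho,\pone]$. We may assume that the $f_U$ are polynomials, not all vanishing at $0$. Multiplying by a high power $\rho^d$ we get $\sum f_U(0)\,\rho^dU\in\pzero A$, which contradicts Lemma~\ref{lemma_straightening}(b). So $B$ is an ASL on $[\rho,\pone]$ by Lemma~\ref{lemma_straightening}(c). It is bounded by joins, since straightening $\alpha\beta$ never leaves $[\rho,\alpha\vee\beta]$.
\end{proof}

The \emph{strata} of an ASL are its quotients by the ideals $(x\,|\,x\not\geq\eta)$. For a Grassmannian they are the coordinate rings of the Schubert varieties, and their being domains is part of the flag type hypothesis in \cite{CFL}.

\begin{corollary}\label{corollary_strata}
Let $A$ be any homogeneous ASL domain on the integral lattice $L$ of Theorem~\ref{theorem_interval}. Then $A$ is not bounded by joins, and its stratum at $y$ is not a domain.
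\end{corollary}
\begin{proof}
By Lemma~\ref{lemma_straightening}(b) the stratum at $y$ is a homogeneous ASL on $[y,\pone]$. Both claims now follow from Proposition~\ref{proposition_notIntegral}, the first one through Lemma~\ref{lemma_bounded}.
\end{proof}

\end{document}
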